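\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Joint distribution of Ostrowski digit sums]{On the joint distribution of Ostrowski sum-of-digits functions in residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfond's first problem asks whether the digit sums of an integer in different bases are jointly equidistributed in residue classes. We study this question for Ostrowski expansions, where it has been answered for pairs of quadratic irrationals of the form $[0;\overline{1,a}]$. We solve it, with a power saving error term, for any number of arbitrary quadratic irrationals. Without an error term we solve it for all badly approximable numbers, and for all irrationals no two of which are related by a rational affine map. The only condition on the moduli is the analogue of Gelfond's coprimality condition, which we determine exactly. For unrestricted irrationals the expected statement is false: it already fails for certain pairs $\alpha$, $3\alpha$ and the modulus $2$.
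\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a real number $x$ we put $e(x)=e^{2\pi i x}$, and we let $\|x\|$ be the distance from $x$ to the nearest integer. The circle $\R/\Z$ is denoted by $\T$, and $\sigma_g(n)$ is the sum of the digits of $n$ in the integer base $g\geq 2$.

In 1968 Gelfond~\cite{gelfond} posed three problems on digit sums. The first one concerns their joint distribution in different bases. It was solved by B\'esineau~\cite{besineau} without an error term, and in full by Kim~\cite{kim}: if $g_1,\dots,g_J$ are pairwise coprime and $\gcd(l_j,g_j-1)=1$ for all $j$, then there is a $\delta>0$ such that
\begin{equation}\label{eq:kim}
\#\{n<N:\ \sigma_{g_j}(n)\equiv v_j \bmod l_j \text{ for all } j\}=\frac{N}{l_1\cdots l_J}+\mathcal O(N^{1-\delta})
\end{equation}
for all integers $v_1,\dots,v_J$. The condition on the moduli comes from the congruence $\sigma_g(n)\equiv n \bmod (g-1)$, which makes $e(\sigma_g(n)/p)$ a linear phase for every prime $p\mid g-1$.

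The same question can be asked for the numeration systems defined by continued fractions. For an irrational $\alpha=[0;a_1,a_2,\dots]$ let $p_k/q_k$ be its convergents, starting with $q_0=1$ and $q_1=a_1$. Since $\alpha$ and $1-\alpha$ have the same set of denominators $q_k$, we always assume that $0<\alpha<1/2$.

\begin{definition}[Ostrowski sum of digits]
Every integer $n\geq0$ has a unique expansion $n=\sum_{k\geq 0} b_kq_k$ with integer digits $0\leq b_0<a_1$ and $0\leq b_k\leq a_{k+1}$, where $b_{k-1}=0$ whenever $b_k=a_{k+1}$. We put $s_\alpha(n)=\sum_k b_k$.
\end{definition}

For $\alpha=[0;2,1,1,\dots]$ this is the Zeckendorf sum of digits. Coquet, Rhin and Toffin~\cite{crt1} investigated the independence of one function $s_\alpha$ from one function $\sigma_g$. Error terms for this pair were obtained by Spiegelhofer~\cite{thesis} in the Zeckendorf case and by Sharma~\cite{sharma} for the period $\overline{1,a}$. For spectral properties of a single function $s_\alpha$ see~\cite{crt2,spiegelhofer}.

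The closest earlier result on two Ostrowski expansions is due to Amri, Spiegelhofer and Thuswaldner~\cite{ast}. They proved the analogue of~\eqref{eq:kim} for the pair $[0;\overline{1,a}]$, $[0;\overline{1,a'}]$ with distinct $a,a'\geq2$ and moduli coprime to $a$ and $a'$, respectively. To our knowledge the question has remained open for general irrationals, and even for general quadratic ones. It is the subject of the present paper. We first describe the moduli which have to be excluded.

\begin{definition}[Degenerate numbers]\label{def:deg}
For $k\geq1$ let $c_k=0$ if $a_k\geq 2$ and $a_{k+1}=1$, and let $c_k=1$ otherwise. We call $\alpha$ degenerate modulo the prime $p$ if
\begin{equation}\label{eq:deg}
c_{k+1}\equiv a_{k+1}c_k+c_{k-1} \bmod p\quad\text{for all large }k,\qquad\text{and}\qquad \sum_{k:\,c_k=0}\frac1{a_k}<\infty .
\end{equation}
\end{definition}

If $\alpha$ is badly approximable, that is, if $(a_k)$ is bounded, then \eqref{eq:deg} just says that $p$ divides $a_k$ for all large $k$. In general there are further cases. For example, $[0;A_1,1,1,A_2,1,1,\dots]$ is degenerate modulo $p$ if $A_j\equiv-1\bmod p$ and $\sum 1/A_j<\infty$.

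\begin{definition}[Commensurable and admissible numbers]
Two irrationals $\alpha,\alpha'$ are commensurable if $\alpha'\in\Q\alpha+\Q$. An irrational is admissible if it is badly approximable, or if its partial quotients contain arbitrarily long runs of the number $1$.
\end{definition}

Almost every real number is admissible. Our results concern the sums
\begin{equation}\label{eq:sum}
\sum_{n<N}e\Bigg(\sum_{i=1}^d\frac{h_i}{m_i}s_{\alpha_i}(n)+\sum_{j=1}^J\xi_j\sigma_{g_j}(n)+\gamma n\Bigg),
\end{equation}
where $J\geq 0$, the bases $g_j\geq2$ and the real numbers $\xi_j,\gamma$ are arbitrary, and $h_1,\dots,h_d$ are integers such that $m_i\nmid h_i$ for at least one $i$.

\begin{theorem}\label{th1}
Let $\alpha_1,\dots,\alpha_d\in(0,1/2)$ be distinct irrationals and let $m_1,\dots,m_d\geq2$ be integers. Assume that every $\alpha_i$ which is commensurable with another $\alpha_j$ is admissible. Then all the sums \eqref{eq:sum} are $o(N)$ if and only if no $\alpha_i$ is degenerate modulo a prime divisor of $m_i$.
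\end{theorem}

No linear independence is required here. For instance, the theorem applies to $\alpha,\alpha',\alpha+\alpha'$ whenever $\alpha$ and $\alpha'$ are not commensurable, and to $\alpha,2\alpha,\dots,d\alpha$ for almost every $\alpha\in(0,1/(2d))$. We now detect congruences by characters, and use \eqref{eq:kim} for the terms in which all $h_i$ vanish. This gives the following corollary.

\begin{corollary}\label{co1}
Let the $\alpha_i$ and $m_i$ be as in Theorem~\ref{th1}, and assume that no $\alpha_i$ is degenerate modulo a prime divisor of $m_i$. Let $J\geq0$, and let $g_j,l_j$ be as in \eqref{eq:kim}. Then for all integers $u_i,v_j$ the number of $n<N$ with
\[
s_{\alpha_i}(n)\equiv u_i \bmod m_i\quad(1\leq i\leq d),\qquad \sigma_{g_j}(n)\equiv v_j\bmod l_j\quad(1\leq j\leq J)
\]
equals $N/(m_1\cdots m_d\,l_1\cdots l_J)+o(N)$.
\end{corollary}

For quadratic irrationals we obtain an error term of the quality that Gelfond asked for. Several of the numbers may lie in the same field.

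\begin{theorem}\label{th2}
Let $\alpha_1,\dots,\alpha_d\in(0,1/2)$ be distinct quadratic irrationals. Assume that each $m_i$ is coprime to the greatest common divisor of the partial quotients in the period of $\alpha_i$. Then the sums \eqref{eq:sum} are $\mathcal O(N^{1-\delta})$, where $\delta>0$ and the implied constant depend only on the $\alpha_i$, $m_i$ and $g_j$. Consequently Corollary~\ref{co1} holds with a power saving error term.
\end{theorem}

In particular, no condition on the moduli is needed for the periods $\overline{1,a}$ treated in~\cite{ast}. One might expect the admissibility assumption in Theorem~\ref{th1} to be superfluous. Our last theorem shows that it cannot be dropped.

\begin{theorem}\label{th3}
Let $m\geq2$ and $\varepsilon>0$. There are irrationals $\alpha$ and $\alpha'=(m+1)\alpha$ in $(0,1/2)$, neither of which is degenerate modulo a prime divisor of $m$, such that the set of $n$ with $s_\alpha(n)\equiv s_{\alpha'}(n)\bmod m$ has lower density at least $2/(m+1)-\varepsilon$.
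\end{theorem}

Joint equidistribution would give this set the smaller density $1/m$. We have not obtained a classification of all such exceptional tuples. By Theorem~\ref{th1}, each of them contains two commensurable numbers with unbounded partial quotients.

Section~\ref{sec:2} deals with one irrational, and then with one class of commensurable irrationals. In Section~\ref{sec:3} we separate the different classes from each other and prove the three theorems.

\section{Digit sums along a rotation}\label{sec:2}

Put $\delta_k=q_k\alpha-p_k$ and $\delta_{-1}=-1$. We recall that $\delta_k$ has the sign $(-1)^k$, that $q_{k+2}\geq 2q_k$, and that
\begin{equation}\label{eq:cf}
|\delta_{k-1}|=a_{k+1}|\delta_k|+|\delta_{k+1}|,\qquad \frac1{2q_{k+1}}<|\delta_k|<\frac1{q_{k+1}} .
\end{equation}
Moreover, $\|x\alpha\|\geq|\delta_k|$ for all integers $0<|x|<q_{k+1}$. For $l\geq0$ let $I_l\subset\T$ be the image of the open interval with endpoints $0$ and $-\delta_l$, and define
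\begin{equation}\label{eq:phi}
\varphi_\alpha=1+\mathbf 1_{I_0}-\sum_{l\geq0}a_{l+1}\mathbf 1_{I_l}.
\end{equation}
This function is locally constant outside the closed set $\{0,-\delta_0,-\delta_1,\dots\}$. For $l\geq1$ it jumps by $\pm a_{l+1}$ at $-\delta_l$. The first lemma is a form of the classical relation between the digits of $n$ and the position of $n\alpha$ (see~\cite{berthe}).

\begin{lemma}\label{lem:inc}
For $n\geq1$ we have $s_\alpha(n)-s_\alpha(n-1)=\varphi_\alpha(n\alpha)$. For $n\geq0$ and $K\geq1$, the digits $b_0,\dots,b_{K-1}$ of $n$ all vanish if and only if $n\alpha\in I_{K-1}\cup\{0\}\cup I_K$.
\end{lemma}

\begin{proof}
Let $n\geq1$ and let $b_k$ be its lowest nonzero digit, so that $b_{k+1}<a_{k+2}$. Then $n\alpha\equiv x=\sum_jb_j\delta_j \bmod 1$. By \eqref{eq:cf} we have $\sum_{i\geq0}a_{j+2i+1}|\delta_{j+2i}|=|\delta_{j-1}|$. Estimating the terms of each sign separately, we get
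\[
|\delta_{k+1}|<(-1)^kx<|\delta_{k-1}|,
\]
and for $k=0$ the upper bound improves to $1-\alpha$ because $b_0<a_1$. Hence $n\alpha\in I_l$ exactly for $l=k-1,k-3,\dots$. This proves the second statement.

The expansion of $n-1$ arises by lowering $b_k$ by one and inserting the digits of $q_k-1$ below it. So $s_\alpha(n)-s_\alpha(n-1)=1-s_\alpha(q_k-1)$. The first statement now follows from $s_\alpha(q_0-1)=0$, $s_\alpha(q_1-1)=a_1-1$ and $s_\alpha(q_{l+1}-1)=a_{l+1}+s_\alpha(q_{l-1}-1)$.
\end{proof}

Let $C_l(n)=\#\{1\leq j\leq n: j\alpha\in I_l\}$. Then $C_0(n)=\lfloor(n+1)\alpha\rfloor$, and Lemma~\ref{lem:inc} yields
\begin{equation}\label{eq:legendre}
s_\alpha(n)=n+\lfloor(n+1)\alpha\rfloor-\sum_{l\geq0}a_{l+1}C_l(n).
\end{equation}
When $a_{l+1}$ is large, $C_l(n)$ is usually determined by the length of $I_l$ alone.

\begin{lemma}\label{lem:count}
If $a_{l+1}\geq2$, then $C_l(n)=\lfloor n|\delta_l|\rfloor$ for all but at most $2N/a_{l+1}$ integers $0\leq n<N$.
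\end{lemma}

\begin{proof}
On the lattice of pairs $(j,x)$ with $j\in\Z$ and $x\in j\alpha+\Z$, the linear form $y=(-1)^l(j\delta_l-q_lx)$ has image $\Z$ and kernel $\Z(q_l,\delta_l)$. Thus each integer $y$ comes from exactly one pair with $x=-\vartheta\delta_l$ and $0\leq\vartheta<1$. For this pair $y=|\delta_l|(j+\vartheta q_l)$. Since $q_l|\delta_l|<1/a_{l+1}\leq1/2$, we have $j\geq1$ if and only if $y\geq1$, and in this case $\vartheta\neq0$. So the visits to $I_l$ counted by $C_l$ take place at one time in each of the intervals
\[
\big(y/|\delta_l|-q_l,\ y/|\delta_l|\big),\qquad y=1,2,\dots .
\]
The asserted formula holds for every $n$ outside these intervals. Each interval contains at most $q_l$ integers and lies to the right of $y/(2|\delta_l|)$. Hence there are at most $2Nq_l|\delta_l|$ exceptions below $N$.
\end{proof}

For a sequence $G$ of complex numbers of modulus one we put
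\[
M_G(H)=\sup_{\gamma\in\R}\ \sup_{|I|\geq H}\frac1{|I|}\Big|\sum_{n\in I}G(n)e(\gamma n)\Big|,
\]
where $I$ runs through finite intervals of non-negative integers. This is a non-increasing function of $H$. The next lemma explains Definition~\ref{def:deg}. Its proof starts from the usual recurrence for such exponential sums, as in~\cite{crt1,crt2}, where closely related statements on a single $\alpha$ can be found.

\begin{lemma}\label{lem:single}
Let $p$ be a prime.
\begin{enumerate}
\item If $\alpha$ is not degenerate modulo $p$, and $p$ divides the reduced denominator of $\theta\in\Q$, then $G=e(\theta s_\alpha)$ satisfies $M_G(H)\to0$.
\item If $\alpha$ is degenerate modulo $p$, then there is a $\gamma$ for which the sum $\sum_{n<N}e(s_\alpha(n)/p+\gamma n)$ is not $o(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $\gamma$, and put
\[
S_k=\sum_{n<q_k}G(n)e(\gamma n),\qquad z_k=e(\theta+\gamma q_k),\qquad Z_k=\sum_{0\leq b<a_{k+1}}z_k^b .
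\]
Sorting by the digit $b_k$ gives $S_{k+1}=Z_kS_k+z_k^{a_{k+1}}S_{k-1}$ for $k\geq1$. Let $x_k=|\delta_{k-1}S_k|$ and $W_k=x_k+|\delta_kS_{k-1}|$. By \eqref{eq:cf},
\[
\lambda_k:=W_k-W_{k+1}=|\delta_k|\big(a_{k+1}|S_k|+|S_{k-1}|-|S_{k+1}|\big)\geq0 .
\]
We claim that $W_k\to0$. Suppose that $W_k\to W>0$. We have $\sum\lambda_k<\infty$ and $\lambda_{k-1}\geq|\delta_kS_{k-1}|-x_k=W_k-2x_k$, so $x_k\geq W/3$ for large $k$. Since $|\delta_{k-1}|\leq2a_{k+1}|\delta_k|$, we also have
\begin{equation}\label{eq:loss1}
\lambda_k\geq|\delta_kS_k|(a_{k+1}-|Z_k|)\geq\frac{x_k}2\Big(1-\frac{|Z_k|}{a_{k+1}}\Big).
\end{equation}
For $a_{k+1}\geq2$ the last factor is $\gg\min(1,a_{k+1}\|\theta+\gamma q_k\|)^2$, with an absolute constant. For $a_{k+1}=1$ two steps of the recurrence give
\[
|S_{k+1}|\leq(a_k-1+|1+z_k|)|S_{k-1}|+|S_{k-2}|,
\]
and therefore
\begin{equation}\label{eq:loss2}
\lambda_{k-1}+\lambda_k\geq|\delta_k|\big((a_k+1)|S_{k-1}|+|S_{k-2}|-|S_{k+1}|\big)\geq\frac{x_{k-1}}{4a_k}\big(2-|1+z_k|\big).
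\end{equation}
By \eqref{eq:loss1} and \eqref{eq:loss2}, $a_{k+1}\|\theta+\gamma q_k\|\to0$ along the indices with $c_k=1$. If $c_k=0$, then $c_{k-1}=c_{k+1}=1$ and $q_k=q_{k+1}-q_{k-1}$, so $\|\gamma q_k\|\to0$ along these indices. Altogether $a_{k+1}\|\theta c_k+\gamma q_k\|\to0$, and the recurrence for $q_k$ gives
\[
\|\theta(c_{k+1}-a_{k+1}c_k-c_{k-1})\|\to0 .
\]
As $\theta$ is rational, the congruence in \eqref{eq:deg} follows. Along the indices with $c_k=0$ we have $z_k\to e(\theta)\neq1$, so the series in \eqref{eq:deg} converges by \eqref{eq:loss2}. Thus $\alpha$ is degenerate modulo $p$, a contradiction.

By Dini's theorem $W_k\to0$ uniformly in $\gamma\in\T$. The integers with prescribed digits $b_k,b_{k+1},\dots$ form an interval of length $q_k$ or $q_{k-1}$, on which our sum has modulus $|S_k|$ or $|S_{k-1}|$, respectively. Since $|S_k|\leq2q_kW_k$, we obtain $M_G(H)\leq2\max_\gamma W_{k-1}+2q_k/H$ for all $k\geq2$. This proves (1).

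(2) The sequences $(q_k)$ and $(p_k)$ span the solutions of their recurrence modulo $p$. So there are integers $u,v$ with $c_k\equiv uq_k+vp_k\bmod p$ for large $k$. Take $\theta=1/p$ and $\gamma=-(u+v\alpha)/p$. Then $z_k=e((1-c_k-v\delta_k)/p)$ for large $k$. We compare
\[
f(n)=e(s_\alpha(n)/p+\gamma n)=\prod_kz_k^{b_k}\qquad\text{with}\qquad f_K(n)=\prod_{k<K}z_k^{b_k}.
\]
If $c_k=0$, the integers with $b_k\neq0$ form intervals of length $q_{k-1}$, each preceded by $q_k$ integers with $b_k=0$. So at most $N/a_k$ of them are less than $N$. Also $\sum_{k\geq K}b_k|\delta_k|\leq|\delta_{K-1}|+|\delta_K|$. Hence the upper mean value of $|f-f_K|$ tends to $0$ as $K\to\infty$.

By Lemma~\ref{lem:inc}, $\sum_{k<K}b_kq_k$ is the least $j\geq0$ with $(n-j)\alpha\in I_{K-1}\cup\{0\}\cup I_K$. So $f_K(n)$ is a step function of $n\alpha$. Consequently there is a trigonometric polynomial $P$ such that $|f(n)-P(n\alpha)|$ has upper mean value less than $1/2$. Since $|f|=1$, the sums $\sum_{n<N}f(n)e(-jn\alpha)$, $j\in\Z$, cannot all be $o(N)$.
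\end{proof}

We turn to commensurable numbers. Their digit sums live on essentially the same rotation, so they could cancel each other. We rule this out by finding, at many scales, a jump of one of the functions $\varphi_{\alpha_i}$ that the others cannot compensate. The use of well separated discontinuities of a step function over a rotation goes back to Veech~\cite{veech}.

\begin{lemma}\label{lem:jump}
Let $\alpha_1,\dots,\alpha_d\in(0,1/2)$ be distinct and pairwise commensurable, let $\theta_i\in\frac1m\Z$, and put $F=\sum\theta_is_{\alpha_i}$ and $G=e(F)$. Let $a_k,q_k,\delta_k$ refer to $\alpha_1$. For every integer $A\geq1$ there are positive constants $L,C,\varepsilon,\eta$ with the following property. If $l>L$, $\theta_1a_{l+1}\notin\Z$ and $a_j\leq A$ for $|j-l|\leq L$, then
\[
M_G(Cq_l)\leq(1-\eta)M_G(\varepsilon q_l/2).
\]
\end{lemma}

\begin{proof}
Write $\alpha_i=r_i\beta+\tau_i$ with $\beta$ irrational, $r_i\in\Z\setminus\{0\}$ and $\tau_i\in\Q$. The lattice
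\[
\Lambda_i=\{(x,y)\in\Z\times\R:\ x\alpha_i+r_iy\in\Z\}
\]
has covolume $1/|r_i|$. These lattices are distinct, because $\Lambda_i=\Lambda_j$ implies $r_i=\pm r_j$ and then $\alpha_i\equiv\pm\alpha_j\bmod1$. They all lie in the rational span of $(1,-\beta)$ and $(0,1)$, so there is an integer $D\geq1$ with $D\Lambda_i\subset\Lambda_j$ for all $i,j$. Put $\Lambda^+=\sum_i\Lambda_i$ and $\Lambda^-=\bigcap_i\Lambda_i$.

Let $\mathcal Q_i$ be the set of denominators of convergents of $\alpha_i$. For $q=q_k(\alpha_i)$, the vector $v_i(q)=(q,-\delta_k(\alpha_i)/r_i)$ is primitive in $\Lambda_i$, and its second coordinate has modulus at most $1/q$. On $\Z\times\R$ we define
\[
\Phi(x,y)=\sum_i\theta_i\varphi_{\alpha_i}(x\alpha_i+r_iy).
\]
This function is $\Lambda^-$-periodic, and $F(n)-F(n-1)=\Phi(n,0)$ for $n\geq1$. It is locally constant in $y$ except at the points
\begin{equation}\label{eq:sing}
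w'-(q,0),\qquad w'\in\Lambda_i,\quad q\in\mathcal Q_i\cup\{0\},\quad1\leq i\leq d,
\end{equation}
which we call singular. We set
\[
T=q_l,\qquad \kappa=\frac1{2|r_1|(A+1)D^2},\qquad\varepsilon=\frac{\kappa^2}{25},\qquad R=\frac3{\sqrt\varepsilon},
\]
and use the norm $|(x,y)|_T=\max(|x|/T,T|y|)$. The constant $L$ is taken large in terms of $A$, $D$ and $r_1$. Then $T$ is large as well, since $l>L$.

First we show that
\begin{equation}\label{eq:norm}
|xy|\geq\kappa\quad\text{for all nonzero $z=(x,y)\in\Lambda^+$ with $|z|_T\leq R$.}
\end{equation}
Let $(X,Y)=Dz\in\Lambda_1$. Since $|r_1Y|\leq|r_1|DR/T<1$, we have $X\neq0$. Choose $j$ with $q_j\leq|X|<q_{j+1}$. Then $|r_1Y|\geq\|X\alpha_1\|>1/(2q_{j+1})$. Thus $q_j\leq DRT$ and $q_{j+1}\geq T/(2|r_1|DR)$, which forces $|j+1-l|\leq L$. Hence $q_{j+1}\leq(A+1)q_j$, so $|XY|\geq1/(2|r_1|(A+1))$. This is \eqref{eq:norm}.

Next we select a singular point. Let $v=v_1(T)$. If $T=q_k(\alpha_i)$ for some $k$, then $v_i(T)=v$ by \eqref{eq:norm}, and we write $a(i)=a_{k+1}(\alpha_i)$. Let $\mathcal J$ be the set of those $i$ with $T\in\mathcal Q_i$ and $\theta_ia(i)\notin\Z$. It contains $1$. Choose $i_0\in\mathcal J$ such that $\Lambda_{i_0}$ has the least covolume, and complete $v$ to a basis $v,w$ of $\Lambda_{i_0}$. If $i\in\mathcal J$ and $w\in\Lambda_i$, then $\Lambda_{i_0}\subset\Lambda_i$, so the two lattices are equal and $i=i_0$. We put $P=w-(T,0)$.

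Suppose that a point $P'=w'-(q,0)$ as in \eqref{eq:sing} satisfies $|P-P'|_T\leq\varepsilon$. We claim that $w'=w$ and $q=T$. Consider
\[
z=w-w'=(P-P')+(T-q,0)\in\Lambda^+ .
\]
If $q>T/\sqrt\varepsilon$, then $z+v_i(q)=(x,y)$ satisfies $T/2\leq x\leq2T$ and $|y|\leq2\sqrt\varepsilon/T$, which contradicts \eqref{eq:norm}. So $q\leq T/\sqrt\varepsilon$. Then the coordinates of $z$ are bounded by $2T/\sqrt\varepsilon$ and $\varepsilon/T$, and \eqref{eq:norm} gives $z=0$. Hence $|T-q|\leq\varepsilon T$, and in particular $q\neq0$. The coordinates of $v-v_i(q)$ are now bounded by $\varepsilon T$ and $3/T$, so this vector also vanishes. The claim follows.

Thus $P$ is the only singular point within distance $\varepsilon$ of $P$. The jump of $\Phi$ at $P$ is the sum of the terms $\pm\theta_ia(i)$ over those $i$ with $T\in\mathcal Q_i$ and $w\in\Lambda_i$. Modulo $1$ this equals $\pm\theta_{i_0}a(i_0)$, so the jump is not an integer.

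We now compare $F$ with a translate of itself. Fix $L_1$ with $2^{\lfloor L_1/2\rfloor}\geq D/\varepsilon$, and assume that $L\geq L_1+3$. Put
\[
k=l+L_1,\qquad t=Dq_k,\qquad u=D\delta_k/r_1,\qquad C_1=2D(A+1)^{L_1+3}.
\]
Then $T\leq t\leq C_1T$, $|u|\leq\varepsilon/T$ and $(t,-u)\in\Lambda^-$. The difference $E(n)=F(n+t)-F(n)$ therefore satisfies
\begin{equation}\label{eq:E}
E(n)-E(n-1)=\Phi(n,u)-\Phi(n,0)\qquad(n\geq1).
\end{equation}
The vectors $Dv_1(q_{k+2})$ and $Dv_1(q_{k+3})$ of $\Lambda^-$ span a parallelogram of width at most $C_1T$, and by \eqref{eq:cf} its height is less than $|u|$. Every translate of this parallelogram meets $P+\Lambda^-$. So every closed interval of length $C_1T$ contains an integer $n_0$ such that $(n_0,y)\in P+\Lambda^-$ for some $y$ strictly between $0$ and $u$.

Let $C=2C_1+1$ and $\ell=\lfloor\varepsilon T\rfloor\geq\varepsilon T/2$. Take an interval $I$ with $CT\leq|I|\leq2CT$, and choose $n_0$ as above with $2\ell\leq n_0-\min I\leq2\ell+C_1T$. By \eqref{eq:E} and the properties of $P$, the function $E$ is constant on $[n_0-\ell,n_0)$ and on $[n_0,n_0+\ell)$. Its two values differ by an element of $\frac1m\Z\setminus\Z$. Given $\gamma$, one of these two intervals, say $I'$, thus satisfies $\|E+\gamma t\|\geq1/(2m)$ on $I'$. Consequently
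\[
\Big|\sum_{n\in I'\cup(I'+t)}G(n)e(\gamma n)\Big|\leq2\cos\Big(\frac\pi{2m}\Big)\,\ell\,M_G(\ell).
\]
The rest of $I$ consists of three intervals of length at least $\ell$. So the sum over $I$ is at most $(1-\eta)|I|M_G(\ell)$ in modulus, where $\eta=\varepsilon(1-\cos\frac\pi{2m})/(2C)$. Every interval of length at least $CT$ can be split into intervals such as $I$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:class}
In the setting of Lemma~\ref{lem:jump}, let the prime $p$ divide the reduced denominator of $\theta_1$. If $\alpha_1$ is admissible and not degenerate modulo $p$, then $M_G(H)\to0$. If in addition $\alpha_1$ is quadratic, then $M_G(H)\ll H^{-c}$ for some $c>0$.
\end{lemma}

\begin{proof}
If $\alpha_1$ is badly approximable, then $p\nmid a_{l+1}$ for infinitely many $l$, and we take $A=\max_k a_k$. If there are arbitrarily long runs of $1$, we take $A=1$. In both cases Lemma~\ref{lem:jump} applies to infinitely many $l$ with the same constants, so $M_G(H)\to0$. For quadratic $\alpha_1$ it applies to all $l$ in an infinite arithmetic progression. We may take the difference of this progression so large that $\varepsilon q_{l'}/2\geq Cq_l$ for consecutive terms $l<l'$. Since $q_l$ grows at most exponentially, iteration gives the second statement.
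\end{proof}

\section{Proofs of the theorems}\label{sec:3}

We first prove Theorem~\ref{th1}. The condition on the moduli is necessary by Lemma~\ref{lem:single}(2), so assume that it holds. Put $\theta_i=h_i/m_i$ and $m=m_1\cdots m_d$, and let $f(n)$ be the summand in \eqref{eq:sum}. We may assume that $\theta_1\notin\Z$. Van der Corput's inequality gives, for $1\leq H\leq N$,
\begin{equation}\label{eq:vdc}
\Big|\frac1N\sum_{n<N}f(n)\Big|^2\ll\frac1H+\frac HN+\frac1H\sum_{h=1}^H\Big|\frac1N\sum_{n<N}f(n+h)\overline{f(n)}\Big| .
\end{equation}

Split $\{1,\dots,d\}$ into commensurability classes $\mathcal C_1,\dots,\mathcal C_\nu$, with $1\in\mathcal C_1$. Choose irrationals $\beta_1,\dots,\beta_\nu$ such that $\alpha_i=r_i\beta_j+\tau_i$ for $i\in\mathcal C_j$, where $r_i\in\Z\setminus\{0\}$ and $\tau_i\in\Q$. Let $Q$ be a common denominator of the $\tau_i$. The sequence
\[
G=e\Big(\sum_{i\in\mathcal C_1}\theta_is_{\alpha_i}\Big)
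\]
satisfies $M_G(H)\to0$. This follows from Lemma~\ref{lem:single}(1) if $\mathcal C_1=\{1\}$, and from Lemma~\ref{lem:class} otherwise.

Let $\widehat\Z$ be the profinite completion of $\Z$. Let $X$ be the closed subgroup of $\T^\nu\times\widehat\Z$ generated by $\omega=(\beta_1,\dots,\beta_\nu,1)$, equipped with its Haar probability measure. For $x=(x_1,\dots,x_\nu,w)\in X$ we define
\[
\psi^{(j)}(x)=e\Big(\sum_{i\in\mathcal C_j}\theta_i\varphi_{\alpha_i}(r_ix_j+\tau_iw)\Big)\qquad(1\leq j\leq\nu),
\]
which depends only on $x_j$ and on $w\bmod Q$. We also define
\[
\psi^{(0)}(x)=e\Big(\gamma+\sum_{j=1}^J\xi_j\big(1-(g_j-1)\operatorname{ord}_{g_j}(w)\big)\Big),
\]
where $\operatorname{ord}_g(w)$ is the largest $k$ with $g^k\mid w$. It is finite outside a closed null set. Put $\psi=\psi^{(0)}\cdots\psi^{(\nu)}$ and $\psi_h(x)=\prod_{k=1}^h\psi(x+k\omega)$, and define $\psi^{(j)}_h$ in the same way. By Lemma~\ref{lem:inc} we have $f(n+h)\overline{f(n)}=\psi_h(n\omega)$. The sequence $(n\omega)$ is uniformly distributed in $X$, and $\psi_h$ is continuous almost everywhere. Hence
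\begin{equation}\label{eq:corr}
\lim_{N\to\infty}\frac1N\sum_{n<N}f(n+h)\overline{f(n)}=\int_X\psi_h .
\end{equation}
Likewise, regarding $\psi_h^{(1)}$ as a function on $\T\times\Z/Q\Z$, we have
\[
\rho_w(h):=\int_\T\psi^{(1)}_h(x_1,w)\,dx_1=\lim_{N\to\infty}\frac QN\sum_{\substack{n<N\\ n\equiv w\bmod Q}}G(n+h)\overline{G(n)} .
\]

We need two more lemmas. The first one shows that $\rho_w(h)$ is usually small.

\begin{lemma}\label{lem:corr}
For all $w$ and $H$ we have $\sum_{h=1}^H|\rho_w(h)|\leq2QH\,M_G(H)$.
\end{lemma}

\begin{proof}
Choose $\zeta_h$ of modulus one with $\zeta_h\rho_w(h)=|\rho_w(h)|$. The sum in question is $Q/H$ times the mean value over $n$ of
\[
\sum_{h=1}^H\ \sum_{\substack{0\leq k<H\\ n+k\equiv w\bmod Q}}\zeta_h\,\overline{G(n+k)}\,G(n+k+h).
\]
This double sum is the integral over $y\in\T$ of the product of the three polynomials $\sum_h\zeta_he(hy)$, $\sum_k\overline{G(n+k)}e(ky)$ and $\sum_{0\leq k<2H}G(n+k)e(-ky)$. The first two have $L^2$-norm at most $\sqrt H$, and the third is bounded by $2HM_G(H)$.
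\end{proof}

Since the $\beta_j$ may satisfy linear relations, the integral in \eqref{eq:corr} need not factor. We remove the other classes by repeated differencing, as in the theory of Gowers norms~\cite{gowers}. The second lemma, which uses the idea of the linearity test in~\cite{blr}, then leads back to first differences. For a function $g$ of modulus one on an abelian group we write $\partial_yg(x)=g(x+y)\overline{g(x)}$.

\begin{lemma}\label{lem:diff}
Let $g$ be a measurable function from $\T$ to the $m$-th roots of unity. Let $\Delta_k(g)$ be the measure of the set of $(x,y_1,\dots,y_k)\in\T^{k+1}$ with $\partial_{y_1}\cdots\partial_{y_k}g(x)\neq1$. Then $\Delta_1(g)\leq4^{k-1}\Delta_k(g)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Since $\Delta_{k+1}(g)=\int\Delta_k(\partial_yg)\,dy$, it suffices to treat $k=2$. We may assume that $\Delta=\Delta_2(g)<1/4$. Let $b(y)$ be the minimum, over all constants $\zeta$, of the measure of $\{\partial_yg\neq\zeta\}$. Then $b(y)\leq\Delta_1(\partial_yg)$, so $\int b\leq\Delta$. Also $b(y)\leq b(y')+b(y-y')$, and integration over $y'$ gives $b(y)\leq2\Delta$ for every $y$. Hence the measure of $\{\partial_yg\neq1\}$ is always at most $2\Delta$ or at least $1-2\Delta$. This measure is continuous in $y$ and vanishes at $0$. As $\T$ is connected, it never exceeds $2\Delta$.
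\end{proof}

We return to Theorem~\ref{th1}. The unitary operator $Vg(x)=\psi(x+\omega)g(x+\omega)$ on $L^2(X)$ satisfies $\langle V^h1,1\rangle=\int_X\psi_h$. If $V$ has no eigenvalue, then $H^{-1}\sum_{h\leq H}|\int_X\psi_h|\to0$ by Wiener's lemma. The theorem then follows from \eqref{eq:vdc} and \eqref{eq:corr}.

So suppose that $Vg=\lambda g$ with $g\neq0$. By the ergodicity of the rotation we may assume that $|g|=1$, and then $\psi_h(x)=\lambda^hg(x)\overline{g(x+h\omega)}$. Let $\varepsilon=1/(4m8^\nu)$. Translations act continuously on $L^1(X)$, so
\begin{equation}\label{eq:close}
\int_X|\psi_h-\lambda^h|<\varepsilon
\end{equation}
whenever $h\omega$ is close enough to $0$. Such $h$ form a set of positive lower density.

For $2\leq j\leq\nu$ the numbers $1,\beta_1,\beta_j$ are linearly independent over $\Q$. Hence for $1\leq j\leq\nu$ there is a $\Q$-linear map $L_j\colon\R\to\Q$ with $L_j(1)=0$ and $L_j(\beta_1)\neq0$, and with $L_j(\beta_j)=0$ if $j\geq2$. After scaling, all $L_j(\beta_k)$ are integers. For $y\in\T$ put
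\[
\iota_j(y)=\big(L_j(\beta_1)y,\dots,L_j(\beta_\nu)y,0\big).
\]
If a character of $\T^\nu\times\widehat\Z$ is trivial at $\omega$, then its frequency $(k_1,\dots,k_\nu)$ on $\T^\nu$ satisfies $\sum k_i\beta_i\in\Q$. So $\sum k_iL_j(\beta_i)=0$, and the character is trivial at $\iota_j(y)$. This shows that $\iota_j(y)\in X$.

Apply $\partial_{\iota_1(y_1)}\cdots\partial_{\iota_\nu(y_\nu)}$ to $\psi_h$. By \eqref{eq:close} the result is within $2^\nu\varepsilon$ of $1$ in $L^1(X)$. The factor $\psi_h^{(0)}$ is removed by $\partial_{\iota_1(y_1)}$, and for $j\geq2$ the factor $\psi_h^{(j)}$ is removed by $\partial_{\iota_j(y_j)}$. What remains is a $\nu$-fold difference of $\psi_h^{(1)}(x_1,w)$ in the variable $x_1$, with steps $L_j(\beta_1)y_j$. For uniformly distributed $(y_1,\dots,y_\nu)$ these steps are again uniformly distributed. Moreover, $(x_1,w\bmod Q)$ is uniformly distributed on $\T\times\Z/Q\Z$, because $\beta_1$ is irrational. An $m$-th root of unity different from $1$ has distance at least $1/m$ from $1$. Therefore
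\[
\frac1Q\sum_{w\bmod Q}\Delta_\nu\big(\psi^{(1)}_h(\cdot,w)\big)\leq m2^\nu\varepsilon .
\]
We have $|\rho_w(h)|\geq|\rho_w(h)|^2\geq1-2\Delta_1(\psi_h^{(1)}(\cdot,w))$. So Lemma~\ref{lem:diff} gives
\[
\frac1Q\sum_{w\bmod Q}|\rho_w(h)|\geq1-2m8^\nu\varepsilon=\frac12
\]
for a set of $h$ of positive lower density. Since $M_G(H)\to0$, this contradicts Lemma~\ref{lem:corr}. Theorem~\ref{th1} is proved.

\medskip

For the proof of Theorem~\ref{th2} we keep this notation. By assumption no $\alpha_i$ is degenerate modulo a prime divisor of $m_i$. Hence Lemma~\ref{lem:class}, which also covers the case $\mathcal C_1=\{1\}$, gives $M_G(H)\ll H^{-c}$. The $\beta_j$ lie in distinct quadratic fields, so $1,\beta_1,\dots,\beta_\nu$ are linearly independent over $\Q$ and $X=\T^\nu\times\widehat\Z$. Integrating over $x_1$ first and using Lemma~\ref{lem:corr}, we obtain
\begin{equation}\label{eq:quant}
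\frac1H\sum_{h=1}^H\Big|\int_X\psi_h\Big|\leq\frac1{QH}\sum_{w\bmod Q}\ \sum_{h=1}^H|\rho_w(h)|\ll H^{-c}.
\end{equation}

It remains to make \eqref{eq:corr} quantitative. Let $H\geq2$, let $K$ be the least integer with $2^K\geq H^2$, and put $Q'=Q(g_1\cdots g_J)^K=H^{\mathcal O(1)}$. Divide $X$ into cells, each the product of a cube of side $H^{-3}$ and a residue class modulo $Q'$.

For $h\leq H$, the function $\psi^{(0)}_h$ is constant on the residue class of $w$ unless some $g_j^K$ divides one of $w+1,\dots,w+H$. This excludes a proportion $\mathcal O(1/H)$ of the classes. The discontinuities of $\varphi_{\alpha_i}$ converge exponentially to $0$, so they are covered by $\mathcal O(\log H)$ arcs of length $H^{-3}$. Hence the other factors of $\psi_h$ are constant on all but a proportion $\mathcal O(H^{-2}\log H)$ of the cells.

By Liouville's inequality there is a constant $B$ such that
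\[
\|Q'(k_1\beta_1+\dots+k_\nu\beta_\nu)\|\gg\big(Q'\max_j|k_j|\big)^{-B}
\]
for all nonzero integer vectors $(k_1,\dots,k_\nu)$. We apply the Erd\H{o}s--Tur\'an--Koksma inequality (see~\cite{kn}) in each residue class modulo $Q'$. It provides a constant $B'\geq2$ such that, for $N\geq H^{B'}$, the proportion of $n<N$ with $n\omega$ in a given cell is $1+\mathcal O(1/H)$ times the measure of that cell. It follows that
\[
\frac1N\sum_{n<N}f(n+h)\overline{f(n)}=\int_X\psi_h+\mathcal O(1/H)\qquad(1\leq h\leq H).
\]
Inserting this and \eqref{eq:quant} into \eqref{eq:vdc}, with $H=\lfloor N^{1/B'}\rfloor$, gives the asserted bound for \eqref{eq:sum}. Together with \eqref{eq:kim} it yields the error term in Corollary~\ref{co1}. This proves Theorem~\ref{th2}.

\medskip

Finally we prove Theorem~\ref{th3}. Choose integers $A_j\geq2$ with $A_j\equiv1\bmod m$ and $\sum_j1/A_j<\varepsilon/4$, and let
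\begin{align*}
\alpha&=[0;m(m+1),A_1,m(m+1),A_2,\dots],\\
\alpha'&=[0;m,(m+1)A_1,m,(m+1)A_2,\dots].
\end{align*}
We mark the quantities belonging to $\alpha'$ with a prime. By induction,
\[
(p'_l,q'_l)=\big((m+1)p_l,\ q_l\big)\ \text{ for even }l,\qquad(p'_l,q'_l)=\big(p_l,\ q_l/(m+1)\big)\ \text{ for odd }l .
\]
So $\alpha'=(m+1)\alpha$, and $\delta'_l=\delta_l$ for odd $l$. For both numbers all partial quotients are at least $2$, and infinitely many are coprime to $m$. Hence both lie in $(0,1/2)$, and neither is degenerate modulo a prime divisor of $m$.

We compare \eqref{eq:legendre} for $\alpha$ and $\alpha'$ modulo $m$. For even $l$ we have $a_{l+1}\equiv a'_{l+1}\equiv0$, and for odd $l$ we have $a_{l+1}\equiv a'_{l+1}\equiv1$. By Lemma~\ref{lem:count}, all but at most $4N\sum_j1/A_j<\varepsilon N$ integers $n<N$ satisfy $C_l(n)=\lfloor n|\delta_l|\rfloor=C'_l(n)$ for every odd $l$. For these $n$,
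\[
s_{\alpha'}(n)-s_\alpha(n)\equiv\lfloor(n+1)\alpha'\rfloor-\lfloor(n+1)\alpha\rfloor\equiv\big\lfloor(m+1)\{(n+1)\alpha\}\big\rfloor\bmod m,
\]
where $\{\cdot\}$ is the fractional part. The last expression takes each of the values $0,1,\dots,m$ on a set of density $1/(m+1)$, and two of these values are divisible by $m$. This proves Theorem~\ref{th3}.

\end{document}
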